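# Instance-optimal long-time prediction with data-driven polynomial reduced-order models of pattern formation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alla, Geelen and Lu recently used polynomial regression in proper orthogonal decomposition (POD) coordinates to predict the final pattern of a reaction–diffusion system from a short window of snapshots. Their reduced-order model (ROM) has no error bound, and we show that it can miss a stable steady state by a fixed amount under arbitrarily small data errors. We keep the regression and add a Riccati feedback built from its Gram matrix. The resulting ROM is polynomial and non-intrusive, and it needs no additional data. For polynomial dynamics converging to a linearly stable pattern, we prove an error bound that is uniform in time and holds for any training window. For each individual system, the bound is optimal among all methods up to a conditioning factor. With data accuracy $\varepsilon$, the ROM uses $O(\log(1/\varepsilon))$ modes and has error $\exp(-\kappa\log^\gamma(1/\varepsilon))$ up to logarithmic factors. The constants $\gamma$ and $\kappa$ are explicit, and both are minimax optimal in the equation-free setting.

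**Highlights**

- A non-intrusive polynomial ROM that provably converges on the infinite time horizon, including the final pattern.
- Matching lower bounds, for each system and in the worst case, and an a posteriori error estimator.
- A mesh-free convergence rate for reaction–diffusion equations with polynomial kinetics.

## 1. Introduction

Non-intrusive model reduction fits a low-dimensional dynamical system to simulation data. Pattern formation is a demanding test of this idea, because the quantity of interest is reached long after the data end. Both POD–Galerkin projection and dynamic mode decomposition need corrections in this setting [2, 3]. Alla, Geelen and Lu [1] fit a polynomial vector field in POD coordinates, in the manner of operator inference (OpInf) [4]. They report accurate extrapolation for the Schnakenberg and Mimura–Tsujikawa models. Their evidence is numerical, their training windows avoid the initial transient, and they leave error estimation open.

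The available analysis of OpInf addresses different questions. Re-projection recovers the Galerkin model, but needs new solver queries and a data matrix of full rank [5]. A posteriori estimates exist for linear parabolic systems [6]. For gradient systems there are a priori estimates with a constant that depends on the time horizon [7]. These involve the projection and regression errors over the whole horizon, which are unknown in extrapolation.

A second line of work imposes stability or boundedness on the learned model [8, 9, 10]. This prevents blow-up, but does not determine which steady state is reached. Kwon and Shafieezadeh [11] also obtain a uniform-in-time error bound, for quadratic models with energy-stability constraints. Activator–inhibitor systems need not have such an energy structure. Data assimilation extends the useful horizon of an OpInf model, but requires measurements from the prediction interval [12].

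In this work, we show that the training data already contain the information needed to correct the model. Polynomials that nearly vanish on the snapshots remain small along the future trajectory. They can therefore be treated as measurements whose value is zero. Our key observation is that the whole error of the learned vector field, including POD truncation, factors through these polynomials. The learned model is thus *detectable* whenever the true trajectory is stable, even if the learned model or the Galerkin model is unstable. A Kalman gain then gives an error bound for all time (Theorem 1). The bound cannot be improved for any system (Theorem 2), and we determine its worst-case size (Theorem 3). The snapshots need not identify the vector field or lie close to the final pattern.

Several ingredients come from other fields. The quantity that controls the error is a regularized inverse Christoffel function [13], equivalently a Gaussian process posterior standard deviation. Its role in static estimation is classical in optimal recovery [14]. Descent along the posterior variance has been used to keep learned robot motions near demonstrations [15]. Zero pseudo-measurements are a standard way of imposing known constraints in filtering [16], and our Lyapunov function is the usual one for extended Kalman observers [17, 18]. The use of harmonic measure follows the theory of stable analytic continuation [19]. Our contributions are the ROM, the detectability identity, and the matching upper and lower bounds. The results are theoretical, and no numerical experiments are reported.

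Section 2 describes the models and the assumptions. Section 3 recalls the regression of [1]. Section 4 introduces the new ROM and gives an example on which the method of [1] fails. Section 5 contains the error analysis, and Section 6 concludes.

## 2. Reaction–diffusion models and training data

On a rectangle with homogeneous Neumann conditions, consider

$$
u_t=d_u\Delta u+f(u,v)-\beta\,\nabla\!\cdot(u\nabla v),\qquad v_t=d_v\Delta v+g(u,v),\tag{1}
$$

with $d_u,d_v>0$ and polynomial kinetics $f,g$. Finite differences turn (1) into a polynomial ODE for $w=(u,v)$. It is cubic for the Schnakenberg model and quadratic for the Mimura–Tsujikawa model.

To cover the ODE and the PDE together, we work in a real Hilbert space $H$. Adjoints are denoted by $\top$ and operator norms by $\|\cdot\|$. Fix a degree $d\ge1$ and let

$$\psi(x)=(1,x,x^{\otimes2},\dots,x^{\otimes d}).$$

The same symbol is used for reduced vectors. Fix a training window $[a,b]$ with $0<a<b$ and an accuracy $0<\varepsilon<1$, and put $N=\log(1/\varepsilon)$. We use the following assumptions, in which $\Lambda,M\ge1$ and $0<\nu\le1$.

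**(A1)** The trajectory $w\in C^1([a,\infty);H)$ satisfies $\|w(t)\|\le R$ and $w(t)\to w_\infty$. There is a field $F=S\psi$ with $\|S\|\le\Lambda$ and $\|\dot w-F(w)\|\le\varepsilon$ on $[a,\infty)$.

**(A2)** The evolution operator of $\dot x=DF(w(t))x$ satisfies $\|U(t,s)\|\le Me^{-\nu(t-s)}$ for $t\ge s\ge a$.

The third assumption is needed only for explicit rates.

**(A3)** For some $\lambda>0$ and $0<\theta<\pi/2$, the trajectory extends holomorphically to $\Sigma_\theta=\{t\ne0:|\arg t|<\theta\}$, and $\|w(t)-w_\infty\|\le Re^{-\lambda\operatorname{Re}t}$ there.

All three follow from convergence to a linearly stable pattern.

**Proposition 1.** *Let $w$ be a solution on $[0,\infty)$ that converges in $H$ to a steady state. Suppose that the linearization at this state has spectrum in $\{\operatorname{Re}z<-\lambda\}$, where $\lambda>0$. Consider either*

*(i) a polynomial ODE of degree at most $d$, or*

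*(ii) the PDE (1) with $\beta=0$ and kinetics of degree at most $d$, where $H$ is the space of pairs of Neumann $H^2$ functions.*

*Then, for every window and all small $\varepsilon$, (A1)–(A3) hold with $R,M,\nu,\theta$ independent of $\varepsilon$. In case (i), $\Lambda$ is also independent of $\varepsilon$. In case (ii), $\Lambda\le CN^2$.*

The proof is in Section 5.4.

The data are states $w_k$ and approximate derivatives $\Delta w_k$ at times $a=t_1<\dots<t_m=b$. They are *admissible* for $w$ if

$$
\max_k\|w_k-w(t_k)\|\le\varepsilon,\qquad \frac1m\sum_{k=1}^m\|\Delta w_k-\dot w(t_k)\|^2\le\varepsilon^2.\tag{2}
$$

The errors are otherwise arbitrary, so they may include discretization errors. As in [1], we write $W_R=[w_1,\dots,w_m]$ and $W_L=[\Delta w_1,\dots,\Delta w_m]$.

## 3. Polynomial regression in POD coordinates

Let $\Phi$ contain the first $r$ left singular vectors of $[W_R,W_L]$, and let $\Pi=\Phi\Phi^\top$. Take the smallest $r\ge1$ for which

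$$
\|(I-\Pi)[W_R,W_L]\|_F\le2\varepsilon\sqrt m.\tag{3}
$$

The augmented snapshot matrix and the learned field are

$$
\Omega=[\psi(\Phi^\top w_1),\dots,\psi(\Phi^\top w_m)],\qquad
\hat S=\Phi^\top W_L\Omega_\varepsilon^\dagger,\qquad \hat F=\hat S\psi.\tag{4}
$$

The pseudoinverse $\Omega_\varepsilon^\dagger$ retains the singular values above $\varepsilon\sqrt m$. The ROM of [1] is $\dot z=\hat F(z)$, with output $\Phi z$. So far, we have only specified the two truncation levels and included the derivative snapshots in the POD.

## 4. Data-driven polynomial ROMs with feedback

### 4.1. Interpretation as a Kalman observer

Define

$$
E=\varepsilon\big(m^{-1}\Omega\Omega^\top+\varepsilon^2I\big)^{-1/2},\qquad q(z)=E\psi(z).\tag{5}
$$

The matrix $E$ suppresses the feature directions that the data resolve and retains the others. In particular,

$$
\|E\|\le1,\qquad\|E\Omega\|\le\varepsilon\sqrt m.\tag{6}
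$$

We apply the extended Kalman filter to $\dot z=\hat F(z)$ with the pseudo-measurement $q(z)=0$. With $\hat J=D\hat F(z)$ and $Q=Dq(z)$, this gives

$$
\begin{cases}
\dot z=\hat F(z)-PQ^\top q(z), & z(a)=\Phi^\top w_1,\\[2pt]
\dot P=\hat JP+P\hat J^\top+I-PQ^\top QP, & P(a)=I.
\end{cases}\tag{7}
$$

This is an autonomous polynomial system for $z\in\mathbb R^r$ and a symmetric $r\times r$ matrix $P$.

> **Algorithm 1.** Building polynomial ROMs with feedback
>
> **Input:** $W_R$, $W_L$, the degree $d$ and the accuracy $\varepsilon$.
>
> 1. Compute the POD basis $\Phi$ according to (3).
> 2. Form $\Omega$ and compute its singular value decomposition.
> 3. From this decomposition, obtain $\hat S$ in (4) and $E$ in (5).
> 4. Integrate (7).
>
> **Output:** $\tilde w(t)=\Phi z(t)$ for $t\ge a$.

### 4.2. Comparison with existing regression models

Algorithm 1 needs two singular value decompositions, as does the method of [1]. Unlike stability-constrained regression, it solves no constrained optimization problem. It does not use any of $\Lambda,M,\nu,\lambda,\theta$.

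The online cost is higher than in [1]. With $n_\psi=\sum_{i=0}^d r^i$ features, $E-I$ has rank at most $\min(m,n_\psi)$. One evaluation of (7) therefore costs $O(rn_\psi(r+\min(m,n_\psi)))$ operations, compared with $O(rn_\psi)$. It remains independent of the full dimension.

### 4.3. Motivating example

Consider the quadratic kinetics

$$\dot u=-2+3u-u^2,\qquad\dot v=-4u+6u^2-2uv$$

in $H=\mathbb R^2$. The steady state $w_\infty=(2,4)$ has eigenvalues $-1$ and $-4$. The quantity $p=v-u^2$ satisfies $\dot p=-2up$. Take a solution with $1<u(0)<2$ and $p=0$. It converges to $w_\infty$.

Sample this solution exactly at $m\ge5$ times, and add $\varepsilon$ to the second component of each derivative. These data are admissible. Apply the method of [1] with $r=d=2$ and any cutoff below the smallest nonzero singular value of $\Omega$. For small $\varepsilon$, this includes every cutoff rule that tends to zero with $\varepsilon$.

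The POD basis is an orthogonal change of variables, and the minimum-norm fit is invariant under such changes. On the data, the features reduce to $1,u,\dots,u^4$, which are linearly independent. The features $u^2$ and $v$ coincide there, so the fit gives them equal coefficients. The learned model is

$$\dot u=-2+3u-\tfrac12(u^2+v),\qquad\dot v=\varepsilon-4u+3(u^2+v)-2uv.$$

Along its solution,

$$\dot p=\varepsilon+(3-u)p,\qquad p(a)=0,$$

and hence $p\ge0$. If the solution eventually stayed within distance $1$ of $w_\infty$, we would have $u\le3$ and $\dot p\ge\varepsilon$ from then on. This would make $p$ unbounded, a contradiction.

Thus, **for every $\varepsilon>0$, the ROM of [1] either blows up or has $\limsup_{t\to\infty}\|\tilde w(t)-w_\infty\|\ge1$**, although its training error tends to zero with $\varepsilon$. On the same data, Algorithm 1 has error $O(\varepsilon)$ uniformly in time, by Theorem 1 and Remark 1 below.

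## 5. Error analysis

Let $\Omega_*=[\psi(w(t_1)),\dots,\psi(w(t_m))]$ and $G=m^{-1}\Omega_*\Omega_*^\top$. Define

$$
\sigma(x)=\varepsilon\big\|(G+\varepsilon^2I)^{-1/2}\psi(x)\big\|
=\max\big\{\xi^\top\psi(x):\ \xi^\top(G+\varepsilon^2I)\xi\le\varepsilon^2\big\}.\tag{8}
$$

This measures how large a polynomial with bounded coefficients can be at $x$ if it has size $\varepsilon$ on the snapshots. Set

$$\delta=\sup_{t\ge a}\sigma(w(t)),\qquad\delta_\infty=\sigma(w_\infty),\qquad\chi=M^2\Lambda^3/\nu.$$

In Sections 5.1 and 5.2, the positive constants $C,c,c_0$ depend **only on $d$ and $R$**. On the ball of radius $R+1$, the map $\psi$ and its first two derivatives are bounded by $C$, in any dimension.

We repeatedly use the following consequence of variation of constants and Gronwall's inequality.

**(P)** If an evolution operator is bounded by $Me^{-\nu(t-s)}$ and its generator is perturbed by at most $\nu/(2M)$ in norm, then the new evolution operator is bounded by $Me^{-\nu(t-s)/2}$.

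### 5.1. Accuracy for all time

**Theorem 1.** *Assume (A1), (A2) and (2), and let $\chi^2\delta\le c_0$. Then (7) has a solution on $[a,\infty)$, and*

$$
\sup_{t\ge a}\|\tilde w-w\|\le C\chi\delta,\qquad
\sup_{t\ge a}\|\dot{\tilde w}-\dot w\|\le C\chi^2\delta,\qquad
\limsup_{t\to\infty}\|\tilde w(t)-w_\infty\|\le C\chi\delta_\infty.
$$

The proof rests on the identity in part (a) of the next lemma.

**Lemma 1.** *(a) We have $\|\hat S\|\le C\Lambda$. There is a constant operator $B$ with $\|B\|\le C\Lambda$ such that*

$$
F(\Phi z)=\Phi\hat F(z)+Bq(z)\qquad\text{for all }z\in\mathbb R^r.\tag{9}
$$

*(b) For every $x\in H$,*

$$\varepsilon+\|(I-\Pi)x\|+\|q(\Phi^\top x)\|\le C\sigma(x).$$

*Proof.* The isometry $\Psi=\operatorname{diag}(1,\Phi,\dots,\Phi^{\otimes d})$ satisfies $\psi(\Phi z)=\Psi\psi(z)$ and $\psi(\Phi^\top x)=\Psi^\top\psi(x)$.

(a) The columns of $\mathcal R=W_L-S\Psi\Omega$ are $\Delta w_k-F(\Pi w_k)$. By (A1), (2) and (3), $\|\mathcal R\|\le C\Lambda\varepsilon\sqrt m$.

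The orthogonal projector $\Theta=\Omega\Omega_\varepsilon^\dagger$ satisfies $\|(I-\Theta)\Omega\|\le\varepsilon\sqrt m$, and $\|\Omega_\varepsilon^\dagger\|\le(\varepsilon\sqrt m)^{-1}$. Hence

$$\hat S=\Phi^\top(S\Psi\Theta+\mathcal R\Omega_\varepsilon^\dagger)$$

has norm at most $C\Lambda$. So does $\mathcal D=S\Psi-\Phi\hat S$. Moreover,

$$\mathcal D\Omega=(I-\Pi)(W_L-\mathcal R)+\Pi S\Psi(I-\Theta)\Omega-\Pi\mathcal R\,\Omega_\varepsilon^\dagger\Omega,$$

and each term has norm at most $C\Lambda\varepsilon\sqrt m$. The operator $B=\mathcal DE^{-1}$ satisfies (9), and

$$BB^\top=\mathcal D\mathcal D^\top+(m\varepsilon^2)^{-1}(\mathcal D\Omega)(\mathcal D\Omega)^\top\preceq C\Lambda^2I.$$

(b) By (8), any bounded operator $Z$ on the feature space satisfies

$$\|Z\psi(x)\|\le\Big(\|Z\|+\frac{\|Z\Omega_*\|}{\varepsilon\sqrt m}\Big)\sigma(x).$$

Apply this to $\varepsilon$ times the constant feature, to $I-\Pi$ acting on the linear feature, and to $E\Psi^\top$. Each operator has norm at most $1$. Each also satisfies $\|Z\Omega_*\|\le C\varepsilon\sqrt m$. This is immediate for the first, follows from (2) and (3) for the second, and follows from (2) and (6) for the third. ∎

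*Proof of Theorem 1.* Put $z_*=\Phi^\top w$, $e=z-z_*$ and $\sigma_t=\sigma(w(t))$. Let $\rho=c/\chi$, with $c$ small. We choose $c_0$ after $c$.

Since $\|e(a)\|\le\varepsilon\le C\delta<\rho$, there is a maximal interval $[a,T)$ on which the solution exists and $\|e\|<\rho$. We work on this interval.

*Step 1: the gain is bounded.* The Riccati equation has the form $\dot P=AP+PA^\top+I$ with $A=\hat J-\frac12PQ^\top Q$. Thus $P$ is positive definite.

Let $J=DF(\Phi z)$. Lemma 1(b) gives $\|\Phi z-w\|\le\rho+C\delta\le2\rho$. Therefore $\|J-DF(w)\|\le C\Lambda\rho\le\nu/(2M)$, and (P) applies to $J$.

Differentiating (9) gives $\Phi\hat J=J\Phi-BQ$. With $X=\Phi P\Phi^\top$ and $Y=\Phi PQ^\top$, we obtain

$$\dot X=JX+XJ^\top+\Pi+BB^\top-(B+Y)(B+Y)^\top.$$

The last term is negative semidefinite. Variation of constants yields

$$
\|P\|=\|X\|\le M^2\Big(1+\frac{1+\|B\|^2}{\nu}\Big)\le p_*:=\frac{C\chi}{\Lambda}.\tag{10}
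$$

The constant in $p_*$ does not depend on $c$.

*Step 2: the error equation.* By (A1) and both parts of Lemma 1,

$$
\|\dot w-\Phi\hat F(z_*)\|\le\varepsilon+C\Lambda\|(I-\Pi)w\|+\|Bq(z_*)\|\le C\Lambda\sigma_t.\tag{11}
$$

Taylor expansion of $\hat F$ and $q$ about $z$ now gives

$$
\dot e=\hat Je+n_1-PQ^\top(Qe+n_2),\qquad
\Lambda^{-1}\|n_1\|+\|n_2\|\le C(\sigma_t+\|e\|^2).\tag{12}
$$

*Step 3: a Lyapunov estimate.* Let $V=e^\top P^{-1}e$. Equations (7) and (12) give

$$
\begin{aligned}
\dot V&=-\|P^{-1}e\|^2-\|Qe\|^2+2(P^{-1}e)^\top n_1-2(Qe)^\top n_2\\
&\le-\tfrac12\|P^{-1}e\|^2+2\|n_1\|^2+\|n_2\|^2.
\end{aligned}
$$

By (10), $\|P^{-1}e\|^2\ge V/p_*$ and $\|e\|^4\le\rho^2p_*V$. Since $\Lambda\rho p_*=Cc$, a small choice of $c$ gives

$$
\dot V\le-\frac{V}{4p_*}+C\Lambda^2\sigma_t^2.\tag{13}
$$

As $V(a)\le\varepsilon^2\le C\delta^2$, it follows that $\|e\|^2\le p_*V\le C\chi^2\delta^2$. For small $c_0$, this implies $\|e\|\le\rho/2$. Both $z$ and $P$ stay bounded, so $T=\infty$.

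Adding the projection error from Lemma 1(b) proves the first estimate. Equations (10) and (12) give $\|\dot e\|\le C\chi^2\delta$, and (11) gives $\|(I-\Pi)\dot w\|\le C\Lambda\delta$. This proves the second. Finally, $\sigma_t\to\delta_\infty$, so (13) gives $\limsup V\le Cp_*\Lambda^2\delta_\infty^2$. Together with Lemma 1(b), this proves the third. ∎

The same identity provides an error estimator of the kind asked for in [1].

**Corollary 1.** *Assume (A1), (A2) and (2), and suppose that (7) has a solution on $[a,T]$. Define the computable quantity*

$$\eta=\varepsilon+\|(I-\Pi)w_1\|+\max_{[a,T]}\big(\|q(z)\|+\|PQ^\top q(z)\|\big).$$

*If $\chi^2\eta\le c_0$, then*

$$\max_{[a,T]}\|\tilde w-w\|\le CM\Lambda\eta/\nu.$$

*Under the hypotheses of Theorem 1, $\eta\le C\chi^2\delta$ for every $T$.*

*Proof.* By (9), $\dot{\tilde w}-F(\tilde w)=-Bq(z)-\Phi PQ^\top q(z)$. Thus $x=\tilde w-w$ solves a linear equation with generator $\int_0^1DF(w+sx)\,ds$ and forcing at most $C\Lambda\eta$. Also $\|x(a)\|\le\eta$.

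While $\|x\|\le c\nu/(M\Lambda)$, property (P) gives $\|x\|\le CM\Lambda\eta/\nu$. The smallness assumption keeps this bound strictly below that threshold, so it holds on $[a,T]$. The last claim follows from (10), Lemma 1(b) and $\|q(z)\|\le C(\delta+\|e\|)$. ∎

*Remark 1.* If every $\psi(w(t))$ lies in the range of $G$, then $\delta\le C\varepsilon/\sqrt{g_{\min}}$, where $g_{\min}$ is the smallest positive eigenvalue of $G$. This holds in Section 4.3. It also holds for any fixed polynomial ODE once the snapshots are dense enough, because a polynomial that vanishes along the window vanishes along the whole analytic trajectory. The number $g_{\min}$ can be very small in high dimension. Theorem 3 gives a bound that does not involve it.

### 5.2. Optimality for each system

Let $\Gamma\ge1$ be a sampling constant such that

$$\int_a^b\psi(w)\psi(w)^\top dt\preceq\Gamma^2(G+\varepsilon^2I).$$

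Theorem 3 shows that $O(N^2)$ equispaced snapshots suffice to keep $\Gamma$ bounded.

**Theorem 2.** *Assume (A1) and (A2), with $\dot w=F(w)$. For each $t_*\in[a,\infty]$ there is a solution $\bar w$ of a polynomial system of degree at most $d$ with the following properties.*

1. *It satisfies (A1) and (A2) with constants $R+1,\Lambda+1,M,\nu/2$.*
2. *The exact states and derivatives of $w$ at $t_1,\dots,t_m$ are admissible data for $\bar w$.*
3. *At time $t_*$,*

$$\|\bar w-w\|+\|\dot{\bar w}-\dot w\|\ge\frac{c\,\sigma(w(t_*))}{\chi^2\Gamma}.$$

*For $t_*=\infty$, this reads $\|\bar w_\infty-w_\infty\|\ge c\delta_\infty/(\chi^2\Gamma)$.*

Any method given these common data errs by at least half the stated amount on one of the two systems. Theorem 1 is therefore optimal at every system, for the final pattern and for the trajectory in the $C^1$ norm. The upper and lower bounds differ by a factor of at most $C\chi^4\Gamma$.

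*Proof.* Let $\xi$ attain the maximum in (8) at $x=w(t_*)$, and let $p=\xi^\top\psi$. Then

$$\|\xi\|\le1,\qquad\frac1m\sum_kp(w(t_k))^2\le\varepsilon^2,\qquad\|p(w)\|_{L^2(a,b)}\le\Gamma\varepsilon.$$

Choose a unit vector $x_0\in H$, and put

$$\tau=\frac{c\nu^2}{M^2\Lambda\Gamma},\qquad\bar F=F+\tau x_0p.$$

Let $\dot{\bar w}=\bar F(\bar w)$ with $\bar w(a)=w(a)$. The difference $x=\bar w-w$ satisfies

$$
\dot x=\bar Jx+\tau x_0p(w),\qquad\bar J=\int_0^1D\bar F(w+sx)\,ds.\tag{14}
$$

While $\|x\|\le1$, both $\bar J$ and $D\bar F(\bar w)$ lie within $C(\tau+\Lambda\|x\|)$ of $DF(w)$. As long as this is at most $\nu/(2M)$, property (P) gives

$$
\|x(t)\|\le M\tau\int_a^te^{-\nu(t-s)/2}|p(w(s))|\,ds\le\frac{CM\tau}{\nu}.\tag{15}
$$

For small $c$, this bound keeps both conditions strict, so it holds for all time. Property (P) also gives (A2) for $\bar w$. The derivatives $\dot w$ and $\dot{\bar w}$ solve their variational equations and therefore decay exponentially. In particular, $\bar w$ converges. This proves property 1.

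On $[a,b]$, the Cauchy–Schwarz inequality in (15) gives $\|x\|\le M\tau\nu^{-1/2}\Gamma\varepsilon\le c\varepsilon/\Lambda$. By (14), the root mean square of the $\|\dot x(t_k)\|$ is at most $(Cc+\tau)\varepsilon\le\varepsilon$. This proves property 2.

Finally, (14) gives $\tau|p(w)|\le\|\dot x\|+C\Lambda\|x\|$. Evaluating at $t_*$, or passing to the limit, proves property 3. ∎

### 5.3. The sharp worst-case rate

Let $\alpha=\pi/(2\theta)$, and define

$$
\mathsf K=\int_0^1\frac{dx}{\sqrt{(1-x^2)\big(1-(a/b)^{2\alpha}x^2\big)}},\qquad
\gamma=\frac{2\theta}{\pi+2\theta},\qquad
\kappa=\Big(\frac{\lambda b}{1-\gamma}\Big)^{1-\gamma}(\gamma\mathsf K)^{-\gamma}.
$$

In this subsection, constants may also depend on $a,b,\lambda,\theta$, and $\varepsilon$ is small in terms of these parameters. They do not depend on the dimension of $H$.

**Theorem 3.** *(a) Assume (A1), (A3) and (2), with $m\ge CN^2$ equispaced snapshots. Then*

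$$r\le CN,\qquad\Gamma\le C,\qquad\delta\le CN^2e^{-\kappa N^\gamma}.$$

*(b) There are two affine systems of dimension at most $CN$ whose trajectories satisfy (A1)–(A3) with $R=1$, $M=2$, $\nu=\min(\lambda,1)$ and $\Lambda\le CN$. They have common admissible data for any sampling times in $[a,b]$, and their steady states are at least $cN^{-6}e^{-\kappa N^\gamma}$ apart.*

Consider the class defined by (A1)–(A3) with these $R,M,\nu$ and with $\Lambda=N^2$. On this class, Algorithm 1 has error at most $CN^8e^{-\kappa N^\gamma}$, while every method has worst-case error at least $cN^{-6}e^{-\kappa N^\gamma}$. Thus neither $\gamma$ nor $\kappa$ can be improved.

Combining Proposition 1(ii) with Theorems 1 and 3(a) gives a statement with no mesh dependence.

**Corollary 2.** *For a PDE solution as in Proposition 1(ii), any window, and admissible data at $m\ge CN^2$ equispaced times, Algorithm 1 uses $r=O(N)$ modes. For small $\varepsilon$ it satisfies*

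$$\sup_{t\ge a}\|\tilde w(t)-w(t)\|_{H^2}=O\big(N^8e^{-\kappa N^\gamma}\big).$$

Here $\chi=O(N^6)$, so the smallness condition of Theorem 1 holds automatically as $\varepsilon\to0$.

Both parts of Theorem 3 use the harmonic measure of the window. The map $s=t^\alpha$ sends $\Sigma_\theta$ to the right half-plane and $[a,b]$ to $[a_1,b_1]=[a^\alpha,b^\alpha]$. Put $A_0=b_1/\mathsf K$ and

$$
\mathcal G(s,x)=\log\Big|\frac{s+x}{s-x}\Big|,\qquad
d\mu=\frac{A_0\,dx}{\pi\sqrt{(x^2-a_1^2)(b_1^2-x^2)}},\qquad
\omega(s)=\int_{a_1}^{b_1}\mathcal G(s,x)\,d\mu(x).
$$

The function $\omega$ is continuous in the closed half-plane and harmonic off $[a_1,b_1]$. It vanishes on the imaginary axis and at infinity. The substitution $y=x^2$ shows that the derivative of its complex potential is

$$-\int\frac{2x\,d\mu(x)}{s^2-x^2}=-\frac{A_0}{\sqrt{(s^2-a_1^2)(s^2-b_1^2)}}.$$

This has purely imaginary boundary values on $(a_1,b_1)$, and its integral from $b_1$ to $\infty$ is $-1$. Consequently,

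$$
\omega=1\ \text{ on }[a_1,b_1],\qquad
\frac{A_0}s\le\omega(s)\le\frac{A_0}s+\frac C{s^3}\quad(s\ge b_1).\tag{16}
$$

Since $\gamma=1/(1+\alpha)$, differentiation also gives

$$
\min_{t>0}\big(\lambda t+NA_0t^{-\alpha}\big)=\kappa N^\gamma,\quad\text{attained at }t_N=(\alpha NA_0/\lambda)^\gamma.\tag{17}
$$

*Proof of Theorem 3(a).* A bounded holomorphic function on $\Sigma_\theta$ has geometrically decaying Chebyshev coefficients on $[a,b]$. Hence $w$ is within $\varepsilon/4$ in $C^1[a,b]$ of an $H$-valued polynomial of degree $n\le CN$. The Frobenius distance of $[W_R,W_L]$ from the span of its coefficients is at most $\frac54\varepsilon\sqrt{2m}<2\varepsilon\sqrt m$. Optimality of the POD gives $r\le n+1$.

Let $\xi$ be feasible in (8), and put $\phi=\xi^\top\psi(w)$. By (A3), $\phi$ is bounded on $\Sigma_\theta$, with $|\phi(t)-\phi(\infty)|\le Ce^{-\lambda\operatorname{Re}t}$. Choose a polynomial $\phi_n$ of degree $n\le CN$ within $\varepsilon$ of $\phi$ on $[a,b]$. Its root mean square at the nodes is at most $2\varepsilon$.

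We use the polynomial inverse inequality $\|\phi_n'\|_{L^2}\le Cn^2\|\phi_n\|_{L^2}$ on $[a,b]$ [20]. Comparing $\phi_n$ with its piecewise constant interpolant gives

$$\|\phi_n\|_{L^2}\le C\varepsilon+\frac Cm\|\phi_n'\|_{L^2}\le C\varepsilon+\frac{Cn^2}m\|\phi_n\|_{L^2}.$$

For $m\ge CN^2$, the last term can be absorbed. Thus $\|\phi\|_{L^2}\le C\varepsilon$, so we may take $\Gamma\le C$. The same inverse inequality and Sobolev embedding give $|\phi|\le CN^2\varepsilon$ on $[a,b]$.

Now let $h(t)=e^{\lambda t}\big(\phi(t+1/N)-\phi(t)\big)$ and $N'=N-2\log N$. Then $|h|\le C$ on $\Sigma_\theta$, and $|h|\le Ce^{-N'}$ on $[a,b-1/N]$. Let $\tilde\omega$ and $\tilde A_0=A_0+O(1/N)$ correspond to this shorter window. The maximum principle for the subharmonic function $\log|h(t)|+N'\tilde\omega(t^\alpha)$ gives $|h(t)|\le Ce^{-N'\tilde\omega(t^\alpha)}$.

We have $(N'\tilde A_0)^\gamma=(NA_0)^\gamma+o(1)$. Hence (16) and (17) imply

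$$|\phi(t+1/N)-\phi(t)|\le C\min\{e^{-\kappa N^\gamma},e^{-\lambda t}\}\qquad(t\ge b-1/N).$$

Sum these increments, starting from a point of $[b-1/N,b]$. There are $O(N^{1+\gamma})$ terms before time $\kappa N^\gamma/\lambda$. The remaining geometric series is at most $CNe^{-\kappa N^\gamma}$. Thus $|\phi(t)|\le CN^2e^{-\kappa N^\gamma}$ for all $t\ge a$. Taking the supremum over $\xi$ proves the bound on $\delta$. ∎

*Proof of Theorem 3(b).* We construct a function that is tiny on the window and has a larger limit. We then realize it by a stable system.

*Step 1: a Blaschke product.* Choose $N_1=N+5\log N+O(1)$ so that $\ell=N_1\mu([a_1,b_1])$ is an integer. Divide $[a_1,b_1]$ into intervals $I_j=[s_{j-1},s_j]$, $1\le j\le\ell$, each of $\mu$-measure $1/N_1$. Let

$$\mathcal B(s)=\prod_{j=1}^{\ell-1}\frac{s-s_j}{s+s_j}.$$

Then $|\mathcal B|\le1$ on the right half-plane. For $s>0$, the function $\mathcal G(s,\cdot)$ increases on $(0,s)$ and decreases on $(s,\infty)$. For $s\in I_k$, comparison of sums and integrals therefore gives

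$$-\log|\mathcal B(s)|\ge N_1-N_1\int_{I_k}\mathcal G(s,x)\,d\mu(x).$$

The integral $\int e^{\mathcal G(s,x)/4}d\mu(x)$ is bounded uniformly in $s\in[a_1,b_1]$, because the singularities have combined order at most $3/4$. By Jensen's inequality for the probability measure $N_1\mu|_{I_k}$, the subtracted term is at most $4\log(CN_1)$. For $s>b_1$, comparison in the other direction gives $-\log\mathcal B(s)\le N_1\omega(s)$. Thus

$$
|\mathcal B|\le\varepsilon\ \text{ on }[a_1,b_1],\qquad\mathcal B(s)\ge e^{-N_1\omega(s)}\quad(s>b_1).\tag{18}
$$

Define

$$\phi(t)=\int_b^te^{-(\lambda+1/N)s}\,\mathcal B(s^\alpha)\,ds.$$

Then $|\phi|\le C\varepsilon$ on $[a,b]$. The integrand is positive beyond $b$, so $\phi(\infty)$ is at least the integral over $[t_N,t_N+1]$. On this interval, $s/N$, $(N_1-N)s^{-\alpha}$ and $N_1s^{-3\alpha}$ are bounded, since $\gamma<1/2$. Equations (16)–(18) give

$$
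\phi(\infty)\ge ce^{-\kappa N^\gamma}.\tag{19}
$$

*Step 2: approximation by $O(N)$ exponentials.* Put $h(t)=e^{\lambda t}(\phi(t)-\phi(\infty))$. Integration along horizontal lines gives $|h(t)|\le\lambda^{-1}e^{-\operatorname{Re}t/N}$ on the closed sector.

Let $\zeta=e^{i(\pi/2-\theta)}$. For $t>0$ and $\arg s=\theta$, the number $\zeta s$ is purely imaginary, and

$$\frac1{t-s}=\zeta\int_0^\infty e^{-\varrho\zeta(t-s)}\,d\varrho.$$

Cauchy's formula on the boundary of the sector and conjugate symmetry now give

$$
h(t)=\operatorname{Re}\int_0^\infty\hat h(\varrho)e^{-\varrho\zeta t}\,d\varrho,\qquad
\hat h(\varrho)=\frac{\zeta}{\pi i}\int_0^{\infty e^{i\theta}}h(s)e^{\varrho\zeta s}\,ds,
$$

with $|\hat h|\le CN$. For $t\in[a,b]$, truncating at $\varrho_0=2N/(a\sin\theta)$ causes an error of at most $CNe^{-2N}$.

Interpolate $\varrho\mapsto e^{-\varrho\zeta t}$ at the $n$ Chebyshev nodes $\varrho_1,\dots,\varrho_n$ of $[0,\varrho_0]$. The error is at most $2(\varrho_0b/4)^n/n!$, which is below $e^{-2N}$ for some $n\le CN$. The Lebesgue constant is $O(\log n)$. Integrating the interpolant against $\hat h$ gives coefficients $c_j$ with $\sum_j|c_j|\le CN^3$ and

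$$
\Big|\phi(\infty)+\operatorname{Re}\sum_{j=1}^nc_je^{-(\lambda+\varrho_j\zeta)t}\Big|\le C\varepsilon\qquad(a\le t\le b).\tag{20}
$$

*Step 3: two systems.* Identify $\mathbb C^n$ with $\mathbb R^{2n}$, and consider

$$\dot x_j=-(\lambda+\varrho_j\zeta)x_j,\qquad\dot y=-2\lambda y\pm p(x),$$

where

$$p(x)=N^{-6}\phi(\infty)+N^{-4}\operatorname{Re}\sum_jc_jx_j,\qquad x_j(0)=N^{-2},\qquad y(a)=0.$$

These systems have $\Lambda\le CN$. They are triangular with a coupling of norm $O(1/N)$, so their propagators are bounded by $2e^{-\lambda t}$. Their steady states are $(0,y_\infty)$, where $y_\infty=\pm N^{-6}\phi(\infty)/(2\lambda)$.

On $\Sigma_\theta$ we have $\operatorname{Re}(\zeta t)\ge0$, and hence $\|x(t)\|\le CN^{-3/2}e^{-\lambda\operatorname{Re}t}$. Integrating the equation for $y-y_\infty$ from $a$ back to $0$, and then along rays, gives $|y(t)-y_\infty|\le CN^{-1}e^{-\lambda\operatorname{Re}t}$. Thus (A1)–(A3) hold with the stated constants.

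By (20), $|y|$ and $|\dot y|$ are at most $\varepsilon$ on $[a,b]$. The data $(x(t_k),0)$ and $(\dot x(t_k),0)$ are therefore admissible for both signs. Inequality (19) gives the separation of the steady states. ∎

### 5.4. Verification for reaction–diffusion models

*Proof of Proposition 1.* Write the equation as $\dot w=\mathcal Aw+\mathcal N(w)$. In case (i), take $\mathcal A=0$. In case (ii), take $\mathcal A=\operatorname{diag}(d_u\Delta,d_v\Delta)$.

In case (ii), even reflection identifies $H$ with a subspace of periodic $H^2$ pairs. We use the Fourier norm with weight $\langle k\rangle^2=1+|k|^2$, in which $\mathcal A$ is self-adjoint and nonpositive. In two dimensions,

$$\sup_k\ \langle k\rangle^4\sum_j\langle j\rangle^{-4}\langle k-j\rangle^{-4}<\infty.$$

By Cauchy–Schwarz, multiplication is therefore bounded from the Hilbert tensor product $H^2\otimes H^2$ to $H^2$. Thus, in both cases, $\mathcal N=S_0\psi$ with $S_0$ bounded.

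*Assumption (A3).* The operator $J_\infty=\mathcal A+D\mathcal N(w_\infty)$ generates an analytic semigroup. The spectral assumption gives $\|e^{sJ_\infty}\|\le Ce^{-\lambda's}$ for $s\ge0$ and some $\lambda'>\lambda$. Since $J_\infty$ is a bounded perturbation of a self-adjoint operator, $\|e^{isJ_\infty}\|\le e^{C|s|}$ for real $s$. Hence $\|e^{tJ_\infty}\|\le Ce^{-\lambda\operatorname{Re}t}$ on some sector $\Sigma_{\theta_1}$ with $\theta_1<\pi/2$.

For large $t_0$, consider the Duhamel equation for $x(t)=w(t_0+t)-w_\infty$, integrated along rays. Its initial value is small and its nonlinearity is $O(\|x\|^2)$. The Duhamel map is thus a contraction on a small ball of holomorphic functions with norm $\sup_{\Sigma_{\theta_1}}e^{\lambda\operatorname{Re}t}\|x(t)\|$. This gives the required extension and decay on $t_0+\Sigma_{\theta_1}$.

Also $\|e^{t\mathcal A}\|\le1$ for $\operatorname{Re}t\ge0$. Local Picard iteration from each real time therefore extends the bounded trajectory, with a uniform bound, to a half-strip $\{\operatorname{Re}t>0,\ |\operatorname{Im}t|<s_1\}$. The union of this strip and the shifted sector contains $\Sigma_\theta$ for small $\theta$. This proves (A3).

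*Assumption (A1).* In case (i), take $F=\mathcal N$. In case (ii), we use the Gevrey norms $\|x\|_s=\|e^{s|\nabla|}x\|$, following Foias and Temam [21]. They satisfy the product estimate with a constant independent of $s\ge0$, and $\|e^{t\mathcal A}x\|_{s+t}\le e^{Ct}\|x\|_s$. Picard iteration in the norm $\sup_{0\le s\le s_0}\|w(t+s)\|_s$ gives

$$\sup_{t\ge a}\|w(t)\|_{s_0}<\infty\qquad\text{for some }0<s_0\le a.$$

Let $\mathcal A_L=\max(\mathcal A,-L)$, defined spectrally. Then $\|(\mathcal A-\mathcal A_L)w(t)\|\le Ce^{-c\sqrt L}$ for $t\ge a$. With $L=CN^2$, the field $F=\mathcal A_L+\mathcal N$ satisfies (A1), with $\Lambda\le CN^2$.

*Assumption (A2).* Let $U_0$ be the evolution operator of $\mathcal A+D\mathcal N(w(t))$. Since $D\mathcal N(w(t))\to D\mathcal N(w_\infty)$ in norm, (P) gives exponential stability after a finite time. Growth before that time is bounded, so $U_0$ is uniformly exponentially stable. This settles case (i).

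In case (ii), choose $T$ with $\|U_0(s+T,s)\|\le1/4$ for all $s\ge a$. We have $\|e^{t\mathcal A_L}-e^{t\mathcal A}\|\le e^{-Lt}$. Duhamel's formula and Gronwall's inequality give

$$\|U(t,s)-U_0(t,s)\|\le e^{-L(t-s)}+C_T/L\qquad(0\le t-s\le T).$$

For large $L$, the operator $U$ is uniformly bounded on such intervals and $\|U(s+T,s)\|\le1/2$. Iteration proves (A2) with constants independent of $\varepsilon$. ∎

## 6. Conclusions

The regression of [1] can fit its training data arbitrarily well and still miss the final pattern. The error of its vector field, however, factors through a polynomial that is computable from the same data. Feeding this polynomial back through a Riccati equation gives a ROM that converges uniformly in time from any training window and has an a posteriori estimator. Its accuracy is optimal for each system up to conditioning, and it attains the sharp worst-case rate without knowing the stability or analyticity parameters.

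The analysis requires a linearly stable pattern and a degree $d$ at least that of the dynamics. The factor $\chi$ can be large for stiff or slowly relaxing systems, so the data accuracy required by the theorems may be conservative. The mesh-free corollary covers $\beta=0$, while chemotaxis is covered after spatial discretization. The lower bounds concern equation-free methods, and a method that knows the local form of the PDE may do better. Numerical assessment of the feedback and an extension to oscillatory patterns remain open.
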